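\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}

\begin{document}

\title{ON THE STRONG OPENNESS CONJECTURE ON ALMOST K\"AHLER SIX-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong openness theorem says that the integrability of $|F|^{2}e^{-pu}$,
for $F$ holomorphic and $u$ plurisubharmonic, is an open condition on $p$.
We prove it for quasi-plurisubharmonic functions on every closed almost
K\"ahler manifold of real dimension six, and for isolated singularities on
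arbitrary almost complex six-manifolds. In particular, the openness
conjecture of Demailly and Koll\'ar holds in these cases, although there may
be no nonconstant local holomorphic functions. The proof combines the index
of a Dirac operator with a vanishing theorem that is uniform in the weight.
\end{abstract}

\tableofcontents

\section{Introduction}

In 2001 Demailly and Koll\'ar \cite{DK} conjectured that if $u$ is
plurisubharmonic and $e^{-u}$ is integrable near a compact set, then so is
$e^{-pu}$ for some $p>1$. Favre and Jonsson \cite{FJ} proved this on complex
surfaces. Berndtsson proved it first on projective manifolds \cite{B1} and
then in general \cite{B2}. Guan and Zhou \cite{GZ} established Demailly's
stronger conjecture, in which $e^{-u}$ is multiplied by $|F|^{2}$ for a
holomorphic function $F$. Plurisubharmonic functions also exist in abundance
on almost complex manifolds, and their basic theory has been developed in
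\cite{Pali,IR,HL,HLP}. Finer results in real dimension four can be found in
\cite{Plis,TWZZ}. The openness conjectures make sense without change in this
setting. However, the proofs just mentioned work by constructing holomorphic
functions, and a generic almost complex structure has none except the
constants. The singularities themselves also behave differently: Rosay
\cite{Rosay} found a $J$-holomorphic curve which is not a logarithmic pole of
any plurisubharmonic function.

In this paper we prove the strong openness conjecture on closed almost
K\"ahler six-manifolds, with no restriction on the singularities or on the
Nijenhuis tensor (Theorem \ref{thm:open}). We deduce the local conjecture for
isolated singularities on any almost complex six-manifold (Theorem
\ref{thm:local}). We do not settle the local conjecture for non-isolated
singularities, or either conjecture in real dimension eight and above. See
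Remark \ref{rem:limits}.

We work with the operator $\db+\db^{*}$ on a high power of a positive line
bundle. For a fixed smooth metric on that bundle, its cokernel vanishes by the
work of Borthwick and Uribe \cite{BU} and Ma and Marinescu \cite{MM}. Two
difficulties appear when we insert a weight $e^{-\varphi}$ and let it become
singular: 1. the operator $\db^{2}$ is not zero, and it contributes a term
containing the unbounded quantity $\partial\varphi$; 2. the elements of the
kernel are not holomorphic, so we have no uniform mean value inequality for
them. The first is resolved by showing that, up to a harmless error,
$\partial\varphi$ is a sum of antiholomorphic derivatives of bounded
functions. For the second, we use nothing about the kernel except its
dimension. A failure of openness would produce weights with arbitrarily many
independent approximate solutions, and this is incompatible with the index.

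Section 2 contains the definitions and the statements of the main results.

Section 3 contains their proofs.

Section 4 treats isolated singularities, and gives a uniform bound for the
number of components of the non-integrability locus.

\section{Plurisubharmonic weights on almost complex manifolds}

\subsection{Definition}

Let $(X,J)$ be a smooth connected almost complex manifold of real dimension
six. The exterior derivative splits as $d=\mu+\partial+\db+\bar{\mu}$, with
components of bidegree $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,2)$. The operators
$\mu$ and $\bar{\mu}$ are of order zero, and $\bar{\mu}$ vanishes on
$(0,q)$-forms. A Hermitian form is a positive $(1,1)$-form
$\omega=i\sum e^{j}\wedge\bar{e}^{j}$, not necessarily closed. We use it to
define pointwise norms, the distance $d(\cdot,\cdot)$ and the volume form $dV$.

\begin{defn}
An upper semicontinuous function $u\not\equiv-\infty$ is plurisubharmonic
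(psh) if $u\circ f$ is subharmonic or identically $-\infty$ for every
$J$-holomorphic disc $f$. It is quasi-psh if it is locally the sum of a psh
function and a smooth function.
\end{defn}

By \cite{HL}, plurisubharmonicity is equivalent to the inequality
$\ddb u\geq0$ in the viscosity sense. Moreover, psh functions are locally
integrable and satisfy this inequality in the sense of distributions. Taking
the trace, we see that they are subsolutions of a second order linear elliptic
operator with smooth coefficients and no term of order zero.

\begin{defn}
A smooth map $F=(F_{1},\dots,F_{l}):X\to\mathbb{C}^{l}$ is a multiplier on a
set $S\subset X$ if there is a constant $C$ such that $|\db F|\leq C|F|$ on $S$.
\end{defn}

\begin{example}
The constant $1$ is a multiplier. So is any pseudoholomorphic section of a
complex vector bundle over a closed manifold, after we embed the bundle in a
trivial one. In coordinates where $J(0)$ is the standard structure $J_{0}$,
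the monomials of degree $m$ form a multiplier near $0$ with
$|F|\asymp|x|^{m}$.
\end{example}

We fix a small absolute constant $\varepsilon_{0}>0$. Its value is determined
in the proofs of Proposition \ref{prop:gap} and Lemma \ref{lem:peak}.

\begin{defn}\label{def:pol}
A closed almost complex six-manifold $(X,J)$ with a Hermitian form $\omega$ is
called polarized if there is a closed real $2$-form $\eta$ such that
$[\eta/2\pi]$ is an integral class and $|\eta-\omega|\leq\varepsilon_{0}$
everywhere.
\end{defn}

\begin{example}\label{ex:AK}
Suppose that $X$ is closed and almost K\"ahler, i.e. $d\omega=0$. We
approximate $\omega$ uniformly by a closed form $\eta$ with $[\eta/2\pi]$
rational, and multiply both forms by a suitable positive integer. This does
not change $|\eta-\omega|$, so $X$ becomes polarized.
\end{example}

\textbf{Until the end of Section 3, $(X,J,\omega)$ is polarized.}

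\subsection{The weighted Dirac operator}

Let $L$ be a Hermitian line bundle with a unitary connection of curvature
$-i\eta$. For $k\in\mathbb{N}$ this gives an operator $\db$ on
$L^{k}$-valued $(0,q)$-forms. Given a smooth real function $\varphi$, we write
\[
(\alpha,\alpha')=\int_{X}\langle\alpha,\alpha'\rangle e^{-\varphi}dV,
\qquad\|\alpha\|^{2}=(\alpha,\alpha),
\]
and denote by $\db^{*}$ the corresponding adjoint. The operator
$D=\db+\db^{*}$ is elliptic and formally self-adjoint. Its principal symbol
does not involve $\varphi$. Hence the integer
\[
N_{k}=\operatorname{index}\left(D:\Omega^{0,0}(L^{k})\oplus\Omega^{0,2}(L^{k})
\to\Omega^{0,1}(L^{k})\oplus\Omega^{0,3}(L^{k})\right)
\]
is independent of $\varphi$.

For $M>0$ we consider the class of weights
\[
\mathcal{P}_{M}=\left\{\varphi\in C^{\infty}(X,\mathbb{R}):\
\ddb\varphi\geq-M\omega,\ \|\varphi\|_{L^{1}}\leq M\right\}.
\]
For $\varphi\in\mathcal{P}_{M}$ and $k\geq2M$, put
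\begin{equation}\label{eq:Theta}
\Theta=k\omega+\ddb\varphi\geq\tfrac{k}{2}\,\omega.
\end{equation}
Using $\omega$, we regard $\Theta$ as a positive endomorphism of
$\Lambda^{0,1}$. We set $|g|_{\Theta}^{2}=\langle\Theta^{-1}g,g\rangle$ for a
$(0,1)$-form $g$.

\subsection{Main Results}

\begin{thm}\label{thm:open}
Let $(X,J,\omega)$ be a closed almost K\"ahler six-manifold, or more generally
a polarized one. Let $u$ be quasi-psh, and let $F:X\to\mathbb{C}^{l}$ be a
multiplier on $\{u<-t_{0}\}$ for some $t_{0}$. If
\[
\int_{X}|F|^{2}e^{-u}dV<\infty,
\]
then $\int_{X}|F|^{2}e^{-pu}dV<\infty$ for some $p>1$.
\end{thm}

For $F=1$ this is the conjecture of Demailly and Koll\'ar for the compact set
$X$. The main step is the following substitute for H\"ormander's estimate. Its
point is that $k$ and $N_{k}$ stay fixed as $\varphi$ becomes singular.

\begin{thm}\label{thm:hormander}
For every $M>0$ there is $k_{0}\geq2M$ with the following property. For all
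$k\geq k_{0}$ and all $\varphi\in\mathcal{P}_{M}$, there is a subspace of
$\Omega^{0,0}(L^{k})$ of codimension at most $N_{k}$ on which
\begin{equation}\label{eq:hormander}
\int_{X}|f|^{2}e^{-\varphi}dV\leq8\int_{X}|\db f|_{\Theta}^{2}\,e^{-\varphi}dV.
\end{equation}
\end{thm}

\section{Proof of main results}

The argument has four steps. We first collect some scale invariant bounds for
psh functions. Next we estimate the pairing of $\partial\varphi$ with a vector
field, using only the antiholomorphic derivatives of that field. This controls
the term $\db^{2}$ and gives Theorem \ref{thm:hormander}. Finally we deduce
Theorem \ref{thm:open} by counting the sections that violate
(\ref{eq:hormander}).

\subsection{Gradient bounds and smooth approximation}

By a good chart we mean a coordinate ball $B(0,10)\subset\mathbb{C}^{3}$ on
which $J$ is sufficiently close to $J_{0}$ in $C^{5}$. By dilation, every
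point is the center of a good chart. In such a chart we put
\[
P(x)=\tfrac{1}{2}\left(I-J(x)J_{0}\right).
\]
This matrix is close to the identity and satisfies $P(x)J_{0}=J(x)P(x)$. We
write $\mathbb{D}_{r}$ for the closed disc of radius $r$ in $\mathbb{C}$.

The first lemma is the standard construction of small discs by the implicit
function theorem. See \cite{NW} and \cite[Section 1.e]{IR}.

\begin{lem}\label{lem:discs}
In a good chart there are $J$-holomorphic maps
$f_{x,\zeta}:\mathbb{D}_{3}\to B(0,6)$, for $|x|\leq2$ and $|\zeta|\leq1$, such
that
\[
f_{x,\zeta}(w)=x+P(x)(w\zeta)+O(|w|^{2})
\]
uniformly. The map $(x,\zeta)\mapsto f_{x,\zeta}\in C^{2}(\mathbb{D}_{3})$ is
of class $C^{1}$, and it is $C^{1}$-close to the family $w\mapsto x+w\zeta$.
\end{lem}

In particular, for $w\neq0$ the map $\zeta\mapsto(f_{x,\zeta}(w)-x)/w$ is
$C^{1}$-close to the identity.

\begin{lem}\label{lem:gradient}
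Let $\varphi\leq0$ be psh in a good chart, with $\|\varphi\|_{L^{1}}\leq M$.
There is a constant $C=C(M)$ such that, for $|x|\leq2$ and $0<r\leq2$,
\begin{equation}\label{eq:doubling}
\sup_{B(x,2r)}\varphi-\sup_{B(x,r)}\varphi\leq C,
\end{equation}
\begin{equation}\label{eq:morrey}
\int_{B(x,r)}|d\varphi|\leq Cr^{5}.
\end{equation}
\end{lem}

\begin{proof}
We use a variant of Chirka's function \cite[Lemma 1.4]{IR}. In the affine
coordinate $y=P(x)^{-1}(\,\cdot-x)$ we have $|J-J_{0}|\leq\epsilon|y|$ and
$|\nabla J|\leq\epsilon$, with $\epsilon$ small. Let $\varrho=\log|y|-|y|$.
With respect to $J_{0}$, its Levi form on the unit radial vector is a fixed
negative multiple of $1/|y|$. Passing to $J$ changes this by
$O(\epsilon/|y|)$, so it remains negative. Restricting to a disc in that
direction, we see that for $\lambda>0$ the function $\varphi-\lambda\varrho$
has no finite local maximum in $0<|y|<1/2$.

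It follows that $\max_{|y|\leq r}\varphi$ is a convex nondecreasing function
of $\log r-r$ for $r\leq1/2$. Its slopes for $r\leq1/4$ are bounded by its
difference quotient between $r=1/4$ and $r=1/2$, which is bounded in terms of
$M$. This proves (\ref{eq:doubling}) for small $r$. For the remaining $r$ it
follows directly from the $L^{1}$ bound.

Now rescale $B(x,2r)$ to $B(0,2)$ and subtract the supremum. We get a
nonpositive subsolution of a uniformly elliptic operator with uniformly
controlled coefficients, whose supremum over $B(0,1)$ is at least $-C$. The
Riesz representation and Harnack's inequality bound its $W^{1,1}$ norm on
$B(0,1)$. This is (\ref{eq:morrey}).
\end{proof}

We also need the following theorem of Harvey, Lawson and Pli\'s
\cite[Corollary 4.2]{HLP}: every point has arbitrarily small neighborhoods on
which each psh function is a decreasing limit of smooth psh functions.

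\begin{lem}\label{lem:smooth}
Let $u$ be quasi-psh on $X$, with $\sup u=0$ and $\ddb u\geq-M_{0}\omega$.
There are a constant $M_{1}$, depending only on $M_{0}$ and $(X,J,\omega)$,
and functions $u_{j}\in\mathcal{P}_{M_{1}}$ such that $u_{j}\geq u-1$ and
$u_{j}\to u$ pointwise.
\end{lem}

\begin{proof}
The trace of $\ddb u$ is bounded below and $\sup u=0$, so
$\|u\|_{L^{1}}\leq C$. Put
\[
v_{\epsilon}(x)=\max_{y\in X}\left(u(y)-\epsilon^{-2}d(x,y)^{2}\right).
\]
These functions are continuous and nonpositive, and they decrease to $u$ as
$\epsilon\to0$. Lemma \ref{lem:gradient}, applied in finitely many good charts
after adding a smooth function to $u$, gives
\[
\sup_{B(x,r)}u-\sup_{B(x,\epsilon)}u\leq C\left(1+\log(r/\epsilon)\right)
\qquad\text{for }r\geq\epsilon.
\]
Hence any point $y$ attaining the maximum satisfies $d(x,y)\leq C\epsilon$.

For such $x$ and $y$, and for small $\epsilon$, we have in a good chart
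\[
v_{\epsilon}(f_{x,\zeta}(w))\geq u(f_{y,\zeta}(w))
-\epsilon^{-2}d\left(f_{x,\zeta}(w),f_{y,\zeta}(w)\right)^{2},
\]
with equality at $w=0$. Since
$\|f_{x,\zeta}-f_{y,\zeta}\|_{C^{2}}\leq C\epsilon$, the Laplacian of the
right hand side is at least $-C$. So every $C^{2}$ function touching
$v_{\epsilon}$ from above at $x$ has Levi form at least $-C\omega$ there. By
the viscosity characterization, $v_{\epsilon}$ is quasi-psh with
$\ddb v_{\epsilon}\geq-C\omega$, where $C$ is independent of $\epsilon$.

By \cite{HLP} and Dini's theorem, $v_{\epsilon}$ is locally a uniform limit of
smooth functions with Levi form at least $-C'\omega$. Richberg's patching by
regularized maxima \cite{Richberg} turns these into global smooth uniform
approximations with Levi form at least $-(C'+1)\omega$. A diagonal sequence
has the required properties.
\end{proof}

\subsection{An $L^{1}$ estimate}

Let $\nabla$ be the Chern connection of $(X,J,\omega)$. This is the connection
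which preserves $J$ and $\omega$ and whose torsion has no $(1,1)$ part
\cite{Gauduchon}. We write $\nabla=\nabla'+\nabla''$ according to type.

\begin{prop}\label{prop:L1}
For every $M$ there is $C$ such that, for all $\varphi\in\mathcal{P}_{M}$ and
all smooth vector fields $\Psi$ of type $(1,0)$,
\[
\left|\int_{X}\partial\varphi(\Psi)\,dV\right|
\leq C\int_{X}\left(|\nabla''\Psi|+|\Psi|\right)dV.
\]
\end{prop}

The inequality is of the kind studied by Bourgain and Brezis \cite{BB}, but
here it depends on a cancellation specific to psh functions. To see the
cancellation, we average $\varphi$ over balls of radius $e^{-t}$ adapted to
$J$, as in Demailly's regularization \cite{Demailly}. In the variable $t$ a
punctured ball is an asymptotically cylindrical end \cite[Example 2]{Bao}: the
structure $J$ differs from its limit by $O(e^{-t})$. The resulting errors can
therefore be integrated along the whole end.

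Let $\varphi\leq0$ be a smooth psh function in a good chart, with
$\|\varphi\|_{L^{1}}\leq M$. For $\kappa\in C_{c}^{\infty}(B(0,1),\mathbb{C})$,
$|x|\leq1$ and $t\geq0$, define
\[
A_{t}[\kappa](x)=\int_{\mathbb{C}^{3}}
\varphi\left(x+e^{-t}P(x)\zeta\right)\kappa(\zeta)\,d\zeta,
\]
where $d\zeta$ is Lebesgue measure.

\begin{lem}\label{lem:cancel}
Suppose that $\kappa(e^{i\theta}\zeta)=e^{-2i\theta}\kappa(\zeta)$ for all
$\theta\in\mathbb{R}$. Then, for $|x|\leq1$,
\[
\int_{0}^{\infty}|A_{t}[\kappa](x)|\,dt\leq C(M,\kappa).
\]
\end{lem}

\begin{proof}
Write $w=e^{-t+i\theta}$. Rotating $\zeta$ gives
\[
A_{t}[\kappa](x)=\frac{1}{2\pi}\int_{0}^{2\pi}e^{-2i\theta}
\int\varphi\left(x+P(x)(w\zeta)\right)\kappa(\zeta)\,d\zeta\,d\theta.
\]
We first replace $x+P(x)(w\zeta)$ by $f_{x,\zeta}(w)$. The two points are at
distance $O(|w|^{2})$. As a function of $\zeta$, each convex combination of
them is an embedding into $B(x,2|w|)$ with Jacobian comparable to $|w|^{6}$.
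By (\ref{eq:morrey}), the error is at most
\[
C|w|^{2}\cdot|w|^{-6}\int_{B(x,2|w|)}|d\varphi|\leq Ce^{-t}.
\]
Thus
\begin{equation}\label{eq:fourier}
A_{t}[\kappa](x)=\int\widehat{g}_{\zeta}(t)\kappa(\zeta)\,d\zeta+O(e^{-t}),
\end{equation}
where $g_{\zeta}=\varphi\circ f_{x,\zeta}$ and
\[
\widehat{g}(t)=\frac{1}{2\pi}\int_{0}^{2\pi}g(e^{-t+i\theta})e^{-2i\theta}d\theta.
\]

Let $g\leq0$ be subharmonic on $\mathbb{D}_{3}$, with Riesz measure $m$. In
the interior of $\mathbb{D}_{2}$ we have
$g(w)=\int_{\mathbb{D}_{2}}\log|w-c|\,dm(c)+h(w)$ with $h$ harmonic, and
\[
m(\mathbb{D}_{2})+\sup_{\mathbb{D}_{3/2}}|h|
\leq C\int_{\mathbb{D}_{3}\setminus\mathbb{D}_{2}}|g|.
\]
Hence $|\widehat{h}(t)|\leq Ce^{-2t}\int_{\mathbb{D}_{3}\setminus\mathbb{D}_{2}}|g|$.
The corresponding coefficient of $\log|w-c|$ vanishes if $c=0$. Otherwise its
modulus is
\[
\frac{1}{4}\min\left(\frac{e^{-t}}{|c|},\frac{|c|}{e^{-t}}\right)^{2},
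\]
whose integral over $t\in\mathbb{R}$ equals $1/4$ for every $c$. Therefore
\[
\int_{0}^{\infty}|\widehat{g}(t)|\,dt
\leq C\int_{\mathbb{D}_{3}\setminus\mathbb{D}_{2}}|g|.
\]
We apply this to $g_{\zeta}$ and integrate over $|\zeta|\leq1$. For
$2\leq|w|\leq3$ the map $\zeta\mapsto f_{x,\zeta}(w)$ is an embedding with
Jacobian bounded below, so the result is at most $C\|\varphi\|_{L^{1}}$. The
lemma now follows from (\ref{eq:fourier}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
The functions in $\mathcal{P}_{M}$ are uniformly bounded above. Using a
partition of unity, and adding a fixed smooth function to $\varphi$ in each
chart, we reduce to the local situation above. The vector fields
$Z_{j}=P(x)\,\partial/\partial\zeta_{j}$ form a frame of $T^{1,0}X$. It is
enough to prove that
\begin{equation}\label{eq:localL1}
\left|\int(Z_{j}\varphi)\psi\right|\leq CE(\psi),\qquad
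E(\psi):=\|\psi\|_{L^{1}}+\sum_{l}\|\bar{Z}_{l}\psi\|_{L^{1}},
\end{equation}
for $\psi\in C_{c}^{\infty}(B(0,1),\mathbb{C})$.

The system $(\bar{Z}_{1},\bar{Z}_{2},\bar{Z}_{3})$ has injective symbol. So it
has a left parametrix of order $-1$, whose kernel is $O(|x-y|^{-5})$. Since
$7/6<6/5$, we get
\begin{equation}\label{eq:sobolev}
\|\psi\|_{L^{7/6}}\leq CE(\psi).
\end{equation}

Differentiating under the integral and integrating by parts in $\zeta$, we
have for every $\kappa$
\begin{equation}\label{eq:derivative}
Z_{j}A_{t}[\kappa]=-e^{t}A_{t}\left[\frac{\partial\kappa}{\partial\zeta_{j}}\right]+R_{t},
\qquad
\bar{Z}_{l}A_{t}[\kappa]=-e^{t}A_{t}\left[\frac{\partial\kappa}{\partial\bar{\zeta}_{l}}\right]+R_{t}.
\end{equation}
Here the remainders come from differentiating $P(x)$, and $R_{t}$ stands for
any function satisfying
\[
|R_{t}(x)|\leq Ce^{-t}\cdot e^{6t}\int_{B(x,2e^{-t})}|d\varphi|.
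\]
On $B(0,1)$ we have $\|R_{t}\|_{L^{\infty}}\leq C$ by (\ref{eq:morrey}), and
$\|R_{t}\|_{L^{1}}\leq Ce^{-t}$ by Fubini's theorem. Consequently
\begin{equation}\label{eq:remainder}
\|R_{t}\|_{L^{7}}\leq Ce^{-t/7}.
\end{equation}

Now fix a radial kernel $\kappa=\kappa_{0}(|\zeta|^{2})$ of integral $1$. The
real divergence of the vector field $\kappa\zeta$ is
$6\kappa+2|\zeta|^{2}\kappa_{0}'(|\zeta|^{2})$. Hence
\[
\frac{\partial}{\partial t}A_{t}[\kappa]
=A_{t}\left[\operatorname{div}(\kappa\zeta)\right]
=2\sum_{l}A_{t}\left[\frac{\partial(\bar{\zeta}_{l}\kappa)}{\partial\bar{\zeta}_{l}}\right].
\]
We apply $Z_{j}$ and use both formulas in (\ref{eq:derivative}) to obtain
\[
\frac{\partial}{\partial t}Z_{j}A_{t}[\kappa]
=\sum_{l}\bar{Z}_{l}A_{t}[\kappa_{jl}]+R_{t},\qquad
\kappa_{jl}=2\frac{\partial(\bar{\zeta}_{l}\kappa)}{\partial\zeta_{j}}
=2\bar{\zeta}_{j}\bar{\zeta}_{l}\,\kappa_{0}'(|\zeta|^{2}).
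\]
Integrating from $0$ to $T$ gives
\[
Z_{j}A_{T}[\kappa]=Z_{j}A_{0}[\kappa]+\sum_{l}\bar{Z}_{l}V_{l}
+\int_{0}^{T}R_{t}\,dt,\qquad V_{l}=\int_{0}^{T}A_{t}[\kappa_{jl}]\,dt.
\]
The first term is bounded. The kernels $\kappa_{jl}$ satisfy the hypothesis of
Lemma \ref{lem:cancel}, so the functions $V_{l}$ are bounded independently of
$T$. By (\ref{eq:remainder}), the last term is bounded in $L^{7}$
independently of $T$. We multiply by $\psi$, integrate the middle term by
parts, and use (\ref{eq:sobolev}) for the last one. The result is
$|\int(Z_{j}A_{T}[\kappa])\psi|\leq CE(\psi)$. Since $\varphi$ is smooth,
$A_{T}[\kappa]\to\varphi$ in $C^{1}$ as $T\to\infty$, and (\ref{eq:localL1})
follows.
\end{proof}

\subsection{A uniform vanishing theorem}

\begin{prop}\label{prop:gap}
For every $M$ there is $k_{0}\geq2M$ such that, for $k\geq k_{0}$,
$\varphi\in\mathcal{P}_{M}$, $\alpha\in\Omega^{0,1}(L^{k})$ and
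$\beta\in\Omega^{0,3}(L^{k})$, we have
\[
\|D(\alpha+\beta)\|^{2}\geq\tfrac{1}{8}(\Theta\alpha,\alpha)+\|\beta\|^{2}.
\]
\end{prop}

\begin{proof}
In this proof the constants $C$ and the implied constants depend only on
$(X,J,\omega)$ and $M$. In particular they do not depend on $k$.

Add the $1$-form $-\partial\varphi$ to the connection of $L^{k}$. This does
not change $\db$, and the new connection is unitary for the metric
$|\cdot|^{2}e^{-\varphi}$. We couple it to the Chern connection and again
denote the result by $\nabla$. The curvature $\mathcal{R}$ of the line bundle
satisfies
\[
i\mathcal{R}^{1,1}=k\eta^{1,1}+\ddb\varphi,\qquad
\mathcal{R}^{0,2}=-ik\eta^{0,2}-\bar{\mu}(\partial\varphi).
\]
If $\varepsilon_{0}$ is small, then $i\mathcal{R}^{1,1}\geq\Theta/2$ by
(\ref{eq:Theta}). Separating degrees, we have
\begin{equation}\label{eq:expand}
\|D(\alpha+\beta)\|^{2}=\|\db\alpha\|^{2}+\|\db^{*}\alpha\|^{2}
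+\|\db^{*}\beta\|^{2}+2\operatorname{Re}(\db^{2}\alpha,\beta).
\end{equation}

\textbf{Step 1}. We estimate the first three terms by the usual integration by
parts \cite{Hormander}. In a unitary frame put
\[
S=\sum_{j}\bar{e}^{j}\wedge\nabla_{\bar{j}},\qquad
S^{\dagger}=-\sum_{j}\iota_{\bar{e}_{j}}\nabla_{j}.
\]
The differences $\db-S$ and $\db^{*}-S^{\dagger}$ are operators of order zero
determined by the torsion.

Write $\alpha=\sum\alpha_{j}\bar{e}^{j}$. The torsion has no $(1,1)$ part, so
the commutator of the covariant derivatives $\nabla_{j}$ and
$\nabla_{\bar{l}}$ is $\mathcal{R}(e_{j},\bar{e}_{l})$ plus the curvature of
$X$, with no term of first order. Two integrations by parts give
\begin{align*}
\|S^{\dagger}\alpha\|^{2}={}&\sum_{j,l}(\nabla_{\bar{l}}\alpha_{j},\nabla_{\bar{j}}\alpha_{l})
+(i\mathcal{R}^{1,1}\alpha,\alpha)\\
&+O\left(\|\alpha\|\left(\|\alpha\|+\|\nabla''\alpha\|+\|S^{\dagger}\alpha\|\right)\right).
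\end{align*}
The sum on the right equals $\|\nabla''\alpha\|^{2}-\|S\alpha\|^{2}$.
Absorbing the errors by the Cauchy-Schwarz inequality, we get
\begin{equation}\label{eq:alpha}
\|\db\alpha\|^{2}+\|\db^{*}\alpha\|^{2}\geq\tfrac{1}{2}\|\nabla''\alpha\|^{2}
+\tfrac{1}{4}(\Theta\alpha,\alpha)-C\|\alpha\|^{2}.
\end{equation}

Since $\beta$ has top antiholomorphic degree, we have
$|S^{\dagger}\beta|=|\nabla'\beta|$. The same commutator gives
\[
\|\nabla'\beta\|^{2}=\|\nabla''\beta\|^{2}
+\left((\operatorname{tr}_{\omega}i\mathcal{R}^{1,1})\beta,\beta\right)
+O\left(\|\beta\|(\|\beta\|+\|\nabla\beta\|)\right).
\]
The trace is at least $3k/4$, so
\begin{equation}\label{eq:beta}
\|\db^{*}\beta\|^{2}\geq\tfrac{1}{4}\|\nabla\beta\|^{2}
+\left(\tfrac{k}{8}-C\right)\|\beta\|^{2}.
\end{equation}
Notice that (\ref{eq:beta}) controls all the derivatives of $\beta$.

\textbf{Step 2}. We estimate the last term of (\ref{eq:expand}). The $(0,3)$
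component of the identity $(d^{\nabla})^{2}\alpha=\mathcal{R}\wedge\alpha$ is
\[
\db^{2}\alpha=-ik\eta^{0,2}\wedge\alpha-\bar{\mu}(\partial^{\nabla}\alpha)
-\bar{\mu}(\partial\varphi)\wedge\alpha.
\]
The pairing of the first summand with $\beta$ is at most
$c_{0}\varepsilon_{0}k\|\alpha\|\|\beta\|$, where $c_{0}$ is an absolute
constant. After an integration by parts, the pairing of the second is at most
$C\|\alpha\|(\|\nabla\beta\|+\|\beta\|)$.

For the third summand, define a vector field $\Psi$ of type $(1,0)$ by
\[
\xi(\Psi)=\langle\bar{\mu}(\xi)\wedge\alpha,\beta\rangle e^{-\varphi}
\qquad\text{for }\xi\in\Lambda^{1,0}.
\]
It is linear in $\alpha$ and antilinear in $\beta$. Because the connection is
unitary for the weighted metric,
\[
|\nabla''\Psi|+|\Psi|\leq C\left(|\nabla''\alpha||\beta|
+|\alpha||\nabla'\beta|+|\alpha||\beta|\right)e^{-\varphi}.
\]
The pairing in question is $-\int_{X}\partial\varphi(\Psi)\,dV$, to which
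Proposition \ref{prop:L1} applies. Altogether,
\begin{equation}\label{eq:cross}
|(\db^{2}\alpha,\beta)|\leq c_{0}\varepsilon_{0}k\|\alpha\|\|\beta\|
+C\left(\|\nabla''\alpha\|\|\beta\|+\|\alpha\|\|\nabla\beta\|
+\|\alpha\|\|\beta\|\right).
\end{equation}

Inserting (\ref{eq:alpha}), (\ref{eq:beta}) and (\ref{eq:cross}) into
(\ref{eq:expand}) and absorbing the derivatives, we find
\[
\|D(\alpha+\beta)\|^{2}\geq\tfrac{1}{4}(\Theta\alpha,\alpha)
+\tfrac{k}{8}\|\beta\|^{2}
-(c_{0}\varepsilon_{0}k+C)\left(\|\alpha\|^{2}+\|\beta\|^{2}\right).
\]
Since $(\Theta\alpha,\alpha)\geq\frac{k}{2}\|\alpha\|^{2}$, the proposition
follows if $c_{0}\varepsilon_{0}\leq1/32$ and $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hormander}]
By Proposition \ref{prop:gap}, $D$ has no kernel on forms of odd degree. So
its kernel on forms of even degree has dimension $N_{k}$. Let $f$ be a smooth
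section orthogonal to this kernel. By ellipticity, $f=D(\alpha+\beta)$ for
smooth forms $\alpha$ and $\beta$ of degrees $1$ and $3$. As $Df=\db f$, we
obtain
\[
\|f\|^{2}=(\db f,\alpha)
\leq(\Theta^{-1}\db f,\db f)^{1/2}(\Theta\alpha,\alpha)^{1/2}
\leq\sqrt{8}\,(\Theta^{-1}\db f,\db f)^{1/2}\|f\|.
\]
This is (\ref{eq:hormander}).
\end{proof}

\subsection{Counting approximate solutions}

To pass from sections to functions, we use Donaldson's peak sections
\cite{Donaldson}.

\begin{lem}\label{lem:peak}
For all large $k$ there are finitely many smooth sections $s_{a}$ of $L^{k}$,
with no common zero, such that
\[
\sum_{a}|\db s_{a}|^{2}\leq\frac{k}{400}\sum_{a}|s_{a}|^{2}
\qquad\text{on }X.
\]
\end{lem}

\begin{proof}
Around a point $x$, take coordinates in which $J(x)=J_{0}$ and
$\omega(x)=i\sum dz_{j}\wedge d\bar{z}_{j}$, and dilate them by $\sqrt{k}$. As
$k\to\infty$, the almost complex structure converges to $J_{0}$. In the radial
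gauge, the connection of $L^{k}$ converges to
\[
d+\tfrac{1}{2}\sum_{j}(z_{j}d\bar{z}_{j}-\bar{z}_{j}dz_{j})+O(\varepsilon_{0}|z|),
\]
with an absolute implied constant. The convergence is uniform on bounded sets
and uniform in $x$.

Let $s_{x}$ be the Gaussian $e^{-|z|^{2}/2}$, cut off between $|z|=R$ and
$|z|=R+1$. On its support,
\[
k^{-1/2}|\db s_{x}|\leq C\left(\varepsilon_{0}|z|+1_{\{|z|\geq R\}}+o(1)\right)
e^{-|z|^{2}/2},
\]
where $C$ is absolute and $o(1)\to0$ as $k\to\infty$ for fixed $R$. Let $x$
run through a maximal $k^{-1/2}$-separated set. For large $k$ the sum
$\sum|s_{x}|^{2}$ has an absolute positive lower bound. On the other hand,
\[
k^{-1}\sum|\db s_{x}|^{2}\leq C\left(\varepsilon_{0}^{2}+e^{-R^{2}/2}\right)+o(1).
\]
It suffices to take $\varepsilon_{0}$ small, $R$ large, and then $k$ large.
\end{proof}

\begin{prop}\label{prop:count}
Let $F$ be a multiplier on $S\subset X$, and let $M>0$. There are $k\geq2M$
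and a smooth function $W\asymp|F|^{2}$ with the following property. Suppose
that $\varphi\in\mathcal{P}_{M}$, and that $G_{1},\dots,G_{m}$ are smooth real
functions with disjoint supports in $S$ such that
\begin{equation}\label{eq:lowmode}
\int_{X}|\db G_{i}|_{\Theta}^{2}\,We^{-\varphi}dV
<\frac{1}{25}\int_{X}G_{i}^{2}\,We^{-\varphi}dV
\end{equation}
for each $i$. Then $m\leq N_{k}$.
\end{prop}

\begin{proof}
Let $\sigma_{b}$ run through the products of the components of $F$ with the
sections of Lemma \ref{lem:peak}, and put $W=\sum|\sigma_{b}|^{2}$. We fix
$k\geq k_{0}$ so large that $\sum|\db\sigma_{b}|^{2}\leq kW/100$ on $S$. By
(\ref{eq:Theta}),
\[
\sum_{b}|\db(G_{i}\sigma_{b})|_{\Theta}^{2}
\leq2|\db G_{i}|_{\Theta}^{2}W+\frac{4}{k}G_{i}^{2}\sum_{b}|\db\sigma_{b}|^{2}
\leq2|\db G_{i}|_{\Theta}^{2}W+\frac{1}{25}G_{i}^{2}W.
\]
We integrate, and use (\ref{eq:lowmode}) and $3/25<1/8$. It follows that for
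each $i$ one of the sections $G_{i}\sigma_{b}$ violates (\ref{eq:hormander}).
These $m$ sections have disjoint supports, so every nonzero element of their
span violates (\ref{eq:hormander}). Hence $m\leq N_{k}$ by Theorem
\ref{thm:hormander}.
\end{proof}

Our weights will be convex functions of $u$. Following the idea of Donnelly
and Fefferman \cite{DF}, we let their second derivative pay for cutting off in
the direction of $du$. The next lemma shows that if openness fails, one convex
function can pay for arbitrarily many cutoffs.

\begin{lem}\label{lem:line}
Let $\nu$ be a finite measure on $[0,\infty)$ such that
$\int e^{\epsilon t}d\nu=\infty$ for all $\epsilon>0$. Let $m\in\mathbb{N}$,
$\delta>0$ and $t_{1}>0$. Then there exist a smooth convex function $\chi$ on
$\mathbb{R}$ with $\chi(0)=0$ and $-1\leq\chi'<0$, and nonnegative functions
$g_{i},h_{i}\in C_{c}^{\infty}(t_{1},\infty)$, $1\leq i\leq m$, such that the
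$g_{i}$ have disjoint supports and
\[
(g_{i}')^{2}\leq h_{i}\chi'',\qquad
\int h_{i}e^{-\chi}d\nu<\delta\int g_{i}^{2}e^{-\chi}d\nu.
\]
\end{lem}

\begin{proof}
Fix a smooth nondecreasing function $\lambda$ which is $0$ on $(-\infty,0]$
and $1$ on $[1,\infty)$. By a bend of size $d>0$ at $a>0$ we mean adding
$d\lambda(t-a)$ to $\chi'$ while keeping $\chi(0)=0$. This preserves convexity
and does not change $\chi$ on $(-\infty,a]$.

We start from $\chi=-t$ and add the pairs $(g_{i},h_{i})$ one at a time.
Choose $a>t_{1}$ beyond all earlier bends and supports. Then $-\chi'$ is a
constant $\sigma\in(0,1]$ on $[a,\infty)$. Make a bend of size $\sigma/2$ at
$a$, and put
\[
c=\frac{2}{\sigma}\int\lambda'(t-a)e^{-\chi}d\nu<\infty.
\]
Since $\int e^{\sigma t/2}d\nu=\infty$, we can fix $a'>a+1$ with
\begin{equation}\label{eq:plateau}
\delta\int_{[a+1,a']}e^{-\chi}d\nu>c+1.
\end{equation}

Let $b>\max(a'+1,4/\sigma)$ be an integer. Make a bend of size $\sigma/2-2/b$
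at $a'$, and a bend of size $1/b$ at $b$. Then $-\chi'\leq2/b$ on
$[a'+1,\infty)$, so $-\chi\leq-\chi(a')+3$ on $[a',b+1]$, whatever the value
of $b$. Because $\nu$ is finite,
$\liminf_{b\to\infty}b\,\nu([b,b+1])=0$. Thus we can choose $b$ so that
\begin{equation}\label{eq:exit}
b\int\lambda'(t-b)e^{-\chi}d\nu\leq1.
\end{equation}
Set
\[
g_{i}=\lambda(t-a)-\lambda(t-b),\qquad
h_{i}=\frac{2}{\sigma}\lambda'(t-a)+b\lambda'(t-b).
\]
Then $(g_{i}')^{2}=h_{i}\chi''$. Since $g_{i}=1$ on $[a+1,a']$, the integral
inequality follows from (\ref{eq:plateau}) and (\ref{eq:exit}). Beyond $b+1$
we have $-\chi'=1/b>0$, so the construction can be repeated without affecting
this pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
We may assume $\sup u=0$ and $t_{0}>0$. Let $u_{j}\in\mathcal{P}_{M_{1}}$ be
the functions from Lemma \ref{lem:smooth}. Apply Proposition \ref{prop:count}
with $S=\{u<-t_{0}\}$ and $M=2M_{1}$. This fixes $k$ and $W$.

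Let $\nu$ be the image of the finite measure $We^{-u}dV$ under $-u$. If the
conclusion of the theorem fails, then $\int e^{\epsilon t}d\nu=\infty$ for all
$\epsilon>0$. Apply Lemma \ref{lem:line} with $m=N_{k}+1$, $\delta=1/25$ and
$t_{1}=t_{0}+1$, and define
\[
\varphi_{j}=u_{j}+\chi(-u_{j}),\qquad G_{ij}=g_{i}(-u_{j}).
\]
We have $|\varphi_{j}|\leq2|u_{j}|$ and
\[
\ddb\varphi_{j}=\left(1-\chi'(-u_{j})\right)\ddb u_{j}
+\chi''(-u_{j})\,i\partial u_{j}\wedge\db u_{j}.
\]
Since $1\leq1-\chi'\leq2$, it follows that $\varphi_{j}\in\mathcal{P}_{M}$.
Moreover, the form $\Theta_{j}=k\omega+\ddb\varphi_{j}$ dominates
$\chi''(-u_{j})\,i\partial u_{j}\wedge\db u_{j}$. Therefore
\[
|\db G_{ij}|_{\Theta_{j}}^{2}\leq h_{i}(-u_{j}).
\]
For fixed $j$ the functions $G_{ij}$ have disjoint supports, and these lie in
$S$ because $u_{j}\geq u-1$.

The functions $h_{i}(t)e^{t-\chi(t)}$ and $g_{i}(t)^{2}e^{t-\chi(t)}$ are
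continuous with compact support. By dominated convergence,
\begin{align*}
\int_{X}h_{i}(-u_{j})We^{-\varphi_{j}}dV & \to\int h_{i}e^{-\chi}d\nu,\\
\int_{X}G_{ij}^{2}We^{-\varphi_{j}}dV & \to\int g_{i}^{2}e^{-\chi}d\nu.
\end{align*}
So for large $j$, all $N_{k}+1$ functions $G_{ij}$ satisfy (\ref{eq:lowmode})
with the weight $\varphi_{j}$. This contradicts Proposition \ref{prop:count}.
\end{proof}

\section{Isolated singularities and the non-integrability locus}

\subsection{Isolated singularities}

No symplectic hypothesis is needed for the following local statement.

\begin{thm}\label{thm:local}
Let $x_{0}$ be a point of a smooth almost complex six-manifold. Let $u$ be psh
near $x_{0}$ and locally bounded away from $x_{0}$, and let $F$ be a
multiplier near $x_{0}$. If $|F|^{2}e^{-u}$ is integrable near $x_{0}$, then
so is $|F|^{2}e^{-pu}$ for some $p>1$.
\end{thm}

\begin{proof}
Choose coordinates centered at $x_{0}$ with $J(0)=J_{0}$. After a dilation,
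the hypotheses hold on $B(0,2)$, and $J$ is as close to $J_{0}$ there as we
wish. In particular $|x|^{2}$ is psh. Embed this ball in a flat complex torus
$X$. Almost complex structures near $J_{0}$ are parametrized by small
$J_{0}$-antilinear endomorphisms. Cutting off that endomorphism, we extend
$J|_{B(0,1)}$ to a structure on $X$ which is uniformly close to $J_{0}$. Let
$\eta$ be a multiple of the flat K\"ahler form with $[\eta/2\pi]$ integral,
which exists if we use a cubic lattice. Let $\omega$ be its $(1,1)$ part with
respect to the extended structure. Then $(X,J,\omega)$ is polarized.

The function $u$ is bounded on $1/4\leq|x|\leq1$. For large $A$, the psh
function $\max\left(u,A(|x|^{2}-1/4)\right)$ therefore equals $u$ on
$1/4\leq|x|\leq1/3$ and equals $A(|x|^{2}-1/4)$ on $2/3\leq|x|\leq1$. We
extend it by $u$ on $|x|\leq1/4$, and smoothly over the rest of $X$. The
result $\tilde{u}$ is quasi-psh, and $\{\tilde{u}<-t_{0}\}\subset B(0,1/4)$
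for large $t_{0}$. Finally we multiply $F$ by a cutoff function supported in
$B(0,1)$ and equal to $1$ on $B(0,1/2)$, and apply Theorem \ref{thm:open}.
\end{proof}

\subsection{Components of the non-integrability locus}

Let $Z(u)$ be the closed set of points near which $e^{-u}$ is not integrable.
On a projective manifold, Nadel's vanishing theorem \cite{Nadel} bounds the
number of its connected components. Theorem \ref{thm:hormander} gives the same
conclusion without any coherent sheaf.

\begin{thm}\label{thm:components}
Let $(X,J,\omega)$ be a closed almost K\"ahler six-manifold and let
$M_{0}>0$. There is an integer $N$ such that $Z(u)$ has at most $N$ connected
components for every quasi-psh function $u$ with $\ddb u\geq-M_{0}\omega$.
\end{thm}

\begin{proof}
We polarize $X$ as in Example \ref{ex:AK} and normalize $\sup u=0$. Take
$u_{j}\in\mathcal{P}_{M_{1}}$ from Lemma \ref{lem:smooth}, and apply
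Proposition \ref{prop:count} with $F=1$, $S=X$ and $M=M_{1}$. The number
$N=N_{k}$ does not depend on $u$.

If $Z(u)$ has more than $N$ components, then it is a disjoint union of $N+1$
nonempty compact sets. Choose smooth functions $G_{i}$ with disjoint supports,
each equal to $1$ near one of these sets. Then $e^{-u}$ is integrable on the
support of $dG_{i}$. So the left hand side of (\ref{eq:lowmode}), with
$\varphi=u_{j}$, stays bounded as $j\to\infty$. The right hand side tends to
infinity by Fatou's lemma. This contradicts Proposition \ref{prop:count}.
\end{proof}

\begin{rem}\label{rem:limits}
The dimension enters in an essential way only through (\ref{eq:beta}). In
dimension six, the forms coupled to $(0,1)$-forms by $\db^{2}$ have top
antiholomorphic degree, so $\nabla'\beta$ is controlled. In higher dimensions
this control is lost, although the proof of Proposition \ref{prop:L1} carries
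over. Compactness is used to make the index finite. For this reason we reach
only those germs that extend to quasi-psh functions on a closed manifold.
\end{rem}

\end{document}
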